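# A short proof that graph manifolds with boundary are virtually special

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Przytycki–Wise theorem that the fundamental group of a graph manifold with boundary is virtually special. We map a finite-index subgroup to a product of free groups, injectively on each Seifert piece. Adding one stable letter for each JSJ torus then gives an embedding in a right-angled Artin group. The proof uses no cubulation, no specialness criterion, and no separability of surfaces or of double cosets. Separately, we give short proofs of the other three theorems of their paper.

## 1. Introduction

A *graph manifold* is a compact, connected, oriented, irreducible 3-manifold whose JSJ pieces, called *blocks*, are all Seifert fibred. As in [PW], we exclude Seifert manifolds and Sol manifolds.

**Theorem A** (Przytycki–Wise). *Let $M$ be a graph manifold with non-empty boundary. Then a finite-index subgroup of $\pi_1M$ embeds in a finitely generated right-angled Artin group. Hence $\pi_1M$ is virtually the fundamental group of a special cube complex.*

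The second assertion follows from the first by taking the corresponding cover of the Salvetti complex. In general the cube complex cannot be chosen compact [HP].

**Previous proofs.** I know of two.

* Przytycki and Wise [PW] construct a "sufficient" collection of surfaces and form the dual cube complex. They then verify a virtual specialness criterion of Haglund and Wise [HW]. This requires separability of surface subgroups and of their double cosets, which takes up most of their paper.
* Liu [Liu] proves the more general theorem that a graph manifold is virtually special if and only if it is nonpositively curved. For manifolds with boundary, this route uses Leeb's metrics, doubling, Svetlov's virtual fibring technique, and an analysis of a cube complex associated with a multitwist.

Wise [Wi] and Wu–Ye [WuY] recently proved that closed graph manifold groups are linear. Their results include groups that are not virtually special, and do not give Theorem A.

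**What is new.** Our proof consists of two independent statements.

1. The projection of a block to its base surface extends, on fundamental groups, to a finite cover of $M$ (Proposition 2).
2. A finite graph of groups with maximal abelian edge groups virtually embeds in a right-angled Artin group, provided it maps to a product of free groups injectively on vertex groups (Proposition 3).

Beyond the standard passage to a cover with product blocks, we use only elementary topology, classical facts about free groups, and Britton's lemma. **Sections 2–4 contain the complete proof of Theorem A.**

The other theorems of [PW] are not needed for Theorem A. We reprove them in Sections 5 and 6, so that nothing is lost by taking this route. In both, $M$ may be closed. Call a properly embedded oriented incompressible surface *normal* if its intersection with each block is horizontal, vertical (and essential), or empty.

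**Theorem B.** *Suppose that for each block $B$ of a graph manifold $M$ and each JSJ torus $T\subset\partial B$, some normal surface meets $T$ in a non-empty union of fibres of $B$. Then the conclusion of Theorem A holds. In particular it holds if $M$ has a sufficient collection in the sense of [PW].*

**Theorem C.** *Let $M$ be a graph manifold.*

1. *If $S$ is a connected, properly embedded, oriented incompressible surface, then $\pi_1S$ is separable in $\pi_1M$.*
2. *If $\widetilde S,\widetilde S'\subset\widetilde M$ are intersecting components of the preimages of normal surfaces, then $\operatorname{Stab}(\widetilde S)\operatorname{Stab}(\widetilde S')$ is separable in $\pi_1M$.*

**Credit for ideas.** Lemma 1 is a cohomological form of the "antennas" of [PW], which build on [WY]. Double covers along non-separating vertical tori also appear in [PW], and the enlargements in Lemma 8 are modelled on their surface-injective covers. The diagonal trick in Proposition 3 is used for free abelian groups by Tsipa [Ts, Lemma 3.1]. For related uses of homomorphisms that are injective on vertex groups, and of HNN extensions with centralising stable letters, see [MM, Mi].

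## 2. Set-up

Let $G=\pi_1M$, let $\Gamma$ be the graph dual to the JSJ decomposition, and let $\mathcal T$ be the Bass–Serre tree. Subscripts denote stabilisers.

We make the same standard reduction as [PW]; see [LW, Proposition 4.4] and [Sun, Lemma 2.1]. After passing to a finite cover, $\Gamma$ has no loops and every block is $F\times S^1$, where $F$ is an oriented surface of positive genus with at least three boundary circles. These properties persist in further finite covers. We use the following facts.

* **(F1)** For a vertex $v$ of $\mathcal T$ we have $G_v=\Phi_v\times\langle f_v\rangle$, where $\Phi_v$ is free and $f_v$ is the fibre. Each adjacent edge group is $\langle c\rangle\times\langle f_v\rangle$ for a boundary loop $c$, and is maximal abelian in $G_v$.
* **(F2)** If an edge $e$ joins $v$ to $w$, then $f_v$ and $f_w$ are linearly independent in $G_e\cong\mathbb Z^2$.
* **(F3)** The fibre, together with all but any one of the boundary circles of $F$, is part of a basis of $H_1(F\times S^1;\mathbb Z)$.

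We also use M. Hall's theorem [Ha, St] in two forms. First, a locally injective map from a finite connected graph to a finite connected graph extends to a finite covering. Second, a finitely generated subgroup of a finitely generated free group is a free factor of a finite-index subgroup. By Kurosh's theorem, a free factor of a free group meets any subgroup in a free factor of that subgroup.

## 3. Extending the projection of a block

Let $\Delta$ be a finite connected graph with a locally injective map to $\Gamma$. Gluing copies of blocks according to $\Delta$ gives a manifold $M_\Delta$. Call a boundary torus of $M_\Delta$ *loose* if it lies over a JSJ torus of $M$. Its *outer fibre* is the fibre of the block of $M$ on the far side. By Hall's theorem, $M_\Delta$ embeds in a finite cover of $M$, once its loose tori are pushed slightly inward.

Let $T$ be a JSJ torus between blocks $B$ and $B'$. An **antenna** for $(B,T)$ consists of:

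* a manifold $V=M_\Delta$ with a distinguished loose torus, the *foot*, which is a copy of $T$ in a copy of $B'$;
* a class $\theta\in H^1(V;\mathbb Q)$ that vanishes on the outer fibre of every loose torus, and whose restriction to the foot is non-zero.

**Lemma 1.** *If $\partial M\neq\emptyset$, then every pair $(B,T)$ has an antenna.*

*Proof.* There is a non-backtracking path $B,B_1,\dots,B_n$ in $\Gamma$ that begins by crossing $T$ and ends at a block meeting $\partial M$. To see this, consider the branch of the universal cover of $\Gamma$ beyond a lift of the edge $T$. If the branch is finite, it contains a vertex of valence one, whose block meets $\partial M$. If it is infinite, it contains balls of arbitrarily large radius, and hence a lift of every vertex.

Let $V$ be the chain of copies of $B_1,\dots,B_n$. Each $B_i$ has an entry torus and an exit torus, where the exit of $B_n$ is chosen in $\partial M$. Start with a non-zero class on the foot that kills the outer fibre.

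Suppose the class is given on the entry of $B_i$, with value $a$ on the fibre of $B_i$. On each other loose torus in $B_i$, prescribe the value $a$ on that fibre and $0$ on the outer fibre. This is possible by (F2). Nothing is prescribed on the exit, so by (F3) these classes extend over $B_i$. Restrict to the exit and continue. By Mayer–Vietoris, the classes on the blocks come from a class $\theta$ on $V$. ∎

**Proposition 2.** *Let $B=F\times S^1$ be a block, with projection $p\colon B\to F$. Suppose $(B,T)$ has an antenna for every JSJ torus $T\subset\partial B$. Then $p_*\colon\pi_1B\to\pi_1F$ extends to a finite-index subgroup of $G$.*

*Proof.* Let $T_i=c_i\times S^1$ be the JSJ tori in $\partial B$, with antennas $(V_i,\theta_i)$. Since $\theta_i$ kills the fibre of $B$, we can scale it so that $\theta_i(c_i)=1$.

Choose a reflection $\sigma$ of $F$ preserving each boundary circle, by placing all the holes along a mirror. Identify each $c_i$ with $\mathbb R/\mathbb Z$ so that $\sigma$ acts on it by $x\mapsto -x$.

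*Step 1: a cover.* Attach each $V_i$ to $B$ along its foot. To each remaining loose torus attach a new copy of the block on its far side, and call this copy a *cap*. The result is again of the form $M_\Delta$, so it embeds in a finite cover $M'$ of $M$.

In the base surface of each cap choose a non-separating simple closed curve $\gamma$. Cut two copies of $M'$ along all the tori $\gamma\times S^1$ and reglue them crosswise. This gives a double cover $\widehat M\to M'$, in which $B$, $T_i$ and $V_i$ have lifts $B^\pm$, $T_i^\pm$ and $V_i^\pm$. Let $U_i\subset\widehat M$ be the preimage of $V_i$ together with its caps.

*Step 2: a class on $U_i$.* Put $\theta_i$ on $V_i^+$ and $-\theta_i$ on $V_i^-$. Consider a cap attached to $V_i$ along $c\times S^1$, where $c$ is a boundary circle of its base. Its preimage is $\widehat\Sigma\times S^1$ with $\widehat\Sigma$ connected, and $c$ has two lifts $c^\pm$.

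A multiple of the class dual to an arc from $c^-$ to $c^+$ takes the values $\pm\theta_i(c)$ on $c^\pm$, and vanishes on the other boundary circles of $\widehat\Sigma$. Pull it back to $\widehat\Sigma\times S^1$. It agrees with $\pm\theta_i$ on the attaching tori, because $\theta_i$ kills the fibre of the cap. We obtain a class $\eta_i\in H^1(U_i;\mathbb Q)$ that equals $\pm\theta_i$ on $T_i^\pm$ and vanishes on all other frontier tori of $U_i$.

Choose $d\ge1$ so that every $d\eta_i$ is integral. Represent $d\eta_i$ by a map $u_i\colon U_i\to\mathbb R/\mathbb Z$ that is $(x,y)\mapsto\pm dx$ on $T_i^\pm$ and is constant on the other frontier tori.

*Step 3: gluing the maps.* Let $q\colon F\to Y$ be the quotient map that identifies $x$ with $x+1/d$ on each $c_i$. Identify the circle $q(c_i)$ with $\mathbb R/\mathbb Z$ by $q(x)\mapsto dx$. The maps
$$qp\ \text{ on }B^+,\qquad q\sigma p\ \text{ on }B^-,\qquad u_i\colon U_i\to q(c_i)$$
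agree on the tori $T_i^\pm$. Their union is locally constant on the frontier of its domain. As $Y$ is path connected, it extends to a map $\rho\colon\widehat M\to Y$.

*Step 4: from $Y$ back to $F$.* Form $Y'$ from $F\times\mathbb Z/d$ by identifying $(x,0)$ with $(x+j/d,\,j)$ for all $i$, all $x\in c_i$ and all $j$. The shift of the second coordinate acts freely on $Y'$ with quotient $Y$, so $Y'\to Y$ is a finite cover. Moreover $Y'$ retracts onto $F\times\{0\}=F$: on the $j$th copy, use a homeomorphism of $F$ that rotates each $c_i$ by $-j/d$.

Take the base point in $B^+$. The subgroup $\rho_*^{-1}(\pi_1Y')$ has finite index in $G$ and contains $\pi_1B^+=\pi_1B$. On this subgroup, $\rho_*$ followed by the retraction extends $p_*$. ∎

## 4. The embedding

**Proposition 3.** *Let a group $G$ act on a tree without inversions and with finitely many orbits of edges. Suppose each edge stabiliser is a maximal abelian subgroup of the stabiliser of each endpoint. Suppose that a homomorphism*
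$$\psi=(\psi_1,\dots,\psi_k)\colon G\to P=\Phi_1\times\dots\times\Phi_k$$
*to a product of finitely generated free groups is injective on every vertex stabiliser. Then a finite-index subgroup of $G$ embeds in a finitely generated right-angled Artin group.*

*Proof.* For an edge $e$ put $P_e=\prod_i\psi_i(G_e)$. This is a product of cyclic groups, and it contains $\psi(G_e)$. If $v$ is an endpoint of $e$, then $G_v\cap\psi^{-1}(P_e)$ is abelian, since it embeds in $P_e$. By maximality,
$$G_v\cap\psi^{-1}(P_e)=G_e. \tag{1}$$

The subgroups $\psi_i(G_e)$ fall into finitely many conjugacy classes in $\Phi_i$. By the theorems of Hall and Kurosh, there is a finite-index normal subgroup $\Phi_i'$ of $\Phi_i$ in which every $\psi_i(G_e)\cap\Phi_i'$ is a free factor. Replace $P$ by $P'=\prod\Phi_i'$, $G$ by $\psi^{-1}(P')$, and $P_e$ by $P_e\cap P'$. Then (1) still holds, and each $P_e$ is a product of free factors.

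*The Artin group.* Orient the tree $G$-invariantly, and let $e_1,\dots,e_r$ represent the orbits of edges. Let $\delta\colon G\to P^r$ be $\psi$ followed by the diagonal map, and put
$$Q_j=\{(x_1,\dots,x_r)\in P^r: x_j\in P_{e_j}\}.$$
In the $j$th copy of $P$, choose bases of the free groups so that $P_{e_j}$ is generated by basis elements. Then $P^r$ is a right-angled Artin group on the union of all these bases, and each $Q_j$ is generated by a subset of that union. Therefore
$$R=\langle\,P^r,\ t_1,\dots,t_r\mid [t_j,Q_j]=1\text{ for all }j\,\rangle$$
is a finitely generated right-angled Artin group.

*The homomorphism.* Label the edge $ge_j$ by $\delta(g)t_j\delta(g)^{-1}$, and its reverse by the inverse element. This is well defined because $\delta(G_{e_j})\subset Q_j$. Let $\ell(x,y)$ be the product of the labels along the geodesic from $x$ to $y$. Then
$$\ell(x,y)\ell(y,z)=\ell(x,z),\qquad \ell(gx,gy)=\delta(g)\ell(x,y)\delta(g)^{-1}.$$
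So, for a fixed vertex $o$, the formula $\Psi(g)=\ell(o,go)\,\delta(g)$ defines a homomorphism $G\to R$.

*Injectivity.* Let $g\ne1$. If $go=o$, then $\Psi(g)=\delta(g)\ne1$. Otherwise the geodesic from $o$ to $go$ crosses edges $g_1e_{j_1},\dots,g_ne_{j_n}$ with signs $\varepsilon_1,\dots,\varepsilon_n$, and
$$\Psi(g)=\delta(g_1)\,t_{j_1}^{\varepsilon_1}\,\delta(g_1^{-1}g_2)\,t_{j_2}^{\varepsilon_2}\cdots t_{j_n}^{\varepsilon_n}\,\delta(g_n^{-1}g).$$
If this is trivial, Britton's lemma [LS, IV.2] gives an index $s$ with $j_s=j_{s+1}=j$, $\varepsilon_s=-\varepsilon_{s+1}$ and $\delta(g_s^{-1}g_{s+1})\in Q_j$. Since the signs are opposite, $g_s^{-1}g_{s+1}$ fixes an endpoint of $e_j$. By (1) it fixes $e_j$. So the geodesic backtracks, a contradiction. ∎

**Corollary 4.** *If every pair $(B,T)$ has an antenna, then $\pi_1M$ virtually embeds in a finitely generated right-angled Artin group.*

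*Proof.* For one vertex $v$ in each $G$-orbit, Proposition 2 gives a homomorphism $r_v$ from a finite-index subgroup containing $G_v$ to the free group $\Phi_v$, with $G_v\cap\ker r_v=\langle f_v\rangle$. Let $G_0$ be a finite-index normal subgroup of $G$ contained in all the domains. Let $\psi$ be the product of the finitely many homomorphisms
$$G_0\to\Phi_v,\qquad x\mapsto r_v(g^{-1}xg),$$
where $g$ runs over coset representatives of $G_0$ in $G$.

Then $G_w\cap\ker\psi\subset\langle f_w\rangle$ for every vertex $w$ of $\mathcal T$. If $w'$ is adjacent to $w$, then $f_w\in G_{w'}$. Hence $G_w\cap\ker\psi\subset\langle f_w\rangle\cap\langle f_{w'}\rangle$, which is trivial by (F2). By (F1), applied to the cover with group $G_0$, Proposition 3 applies to $\psi$. ∎

Lemma 1 and Corollary 4 prove **Theorem A**. ∎

## 5. Sufficient collections

From now on $M$ may be closed. The hypothesis of Theorem B passes to finite covers, so we keep the set-up of Section 2.

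Let $S$ be a connected normal surface. If $S$ is a JSJ torus, push it into a block. Let $\widetilde S$ be a component of its preimage in $\widetilde M$, let $H=\operatorname{Stab}(\widetilde S)$, and let $A\subset\mathcal T$ be the subtree of blocks and JSJ planes that $\widetilde S$ meets. We call $(H,A)$ a *surface pair*.

The tree dual to the pieces of $\widetilde S$ maps locally injectively to $\mathcal T$. So $\widetilde S$ has exactly one piece in each block of $A$, the graph $H\backslash A$ is finite, and each $H_v$ is finitely generated. There are two kinds of vertices of $A$.

* At a *horizontal* vertex $v$, every edge of $\mathcal T$ lies in $A$, and $H_v\langle f_v\rangle$ has finite index in $G_v$.
* At a *vertical* vertex $v$, we have $f_v\in H_v$, and $A$ has at most two edges. By (F2) they lead to horizontal vertices. If there is such an edge, then $H_v=\langle f_v\rangle$.

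A *cluster* is a component of the subforest of $\mathcal T$ spanned by the vertices over blocks in which $S$ is horizontal. A cluster that meets $A$ lies in $A$.

**Lemma 5.** *Replace $G$ by any finite-index subgroup of $\ker(G\to H_1(\Gamma;\mathbb Z/2))$, and $H$ by its intersection with this subgroup. Then for each cluster $X\subset A$, the group $H_X$ is the kernel of an epimorphism $\theta_X\colon G_X\to\mathbb Z$, and $\theta_X(f_v)\ne0$ for all $v\in X$.*

*Proof.* Start with the original $G$. The $G_X$-translates of $\widetilde S$ are disjoint and locally finite, and each crosses every fibre line of every block of $X$ exactly once. So each block orders them like $\mathbb Z$. Adjacent blocks give the same order up to reversal, as one sees in their common plane.

The vertex groups preserve the order. Hence the reversal character $G_X\to\mathbb Z/2$ factors through the mod 2 homology of the subgraph $G_X\backslash X$ of $\Gamma$, which injects into $H_1(\Gamma;\mathbb Z/2)$. After the replacement, $G_X$ therefore acts by translations. The kernel is $H_X$, and each $f_v$ acts non-trivially. ∎

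*Proof of Theorem B.* Pass to the cover of Lemma 5. Given an edge of $\mathcal T$ from $v$ to $w$, choose $\widetilde S$ that crosses it and is vertical at $v$. Then $w$ lies in a cluster $X$. Every edge leaving $X$ leads to a vertical vertex $u$, and $f_u\in H_X=\ker\theta_X$. Also $\theta_X(f_w)\neq0$. So $M_\Delta$, for $\Delta=G_X\backslash X$, together with $\theta_X$ is an antenna for the given block and torus. Apply Corollary 4. ∎

## 6. Separability

Separable means closed in the profinite topology. We need one more classical theorem: in a free group, the product of two finitely generated subgroups is closed [RZ].

If $G'$ has finite index in $G$, then $HK$ is a finite union of two-sided translates of $(H\cap G')(K\cap G')$. So this theorem holds in virtually free groups too, and in proving Theorem C we may pass to finite covers.

**Lemma 6** (cf. [He]). *Every finite-index subgroup $L$ of $G_v$ contains $G'_v$ for some finite-index normal subgroup $G'$ of $G$. Any two distinct edges at $v$ lie in different orbits of some such $G'$.*

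*Proof.* We may assume $L$ is normal, of index $n$. Take the mod $n$ homology cover of each block, and for the block of $v$ intersect the corresponding subgroup with $L$. By (F3), all these covers restrict to the $n\mathbb Z\times n\mathbb Z$ cover on each boundary torus. So suitably many copies glue to a finite cover of $M$. Let $G'$ be the normal core of the group of a component.

The second assertion follows because $\Gamma$ has no loops and edge groups are closed in $G_v$. ∎

A *full pair* $(H,A)$ is a subgroup $H$ with an invariant subtree $A\subset\mathcal T$, such that $H\backslash A$ is finite and $H_v$ has finite index in $G_v$ for all $v\in A$. We first treat full pairs, and then approximate surface pairs by them.

**Lemma 7.** *If $(H,A)$ and $(K,D)$ are full pairs with $A\cap D\neq\emptyset$, then $HK$ is closed.*

*Proof.* Let $g\notin HK$. By Lemma 6, choose a finite-index normal subgroup $G'$ with $G'_v\subset H$ for $v\in A$ and $G'_v\subset K$ for $v\in D$. If $A\cap gD=\emptyset$, require also that consecutive edges of the geodesic from $A$ to $gD$ lie in different $G'$-orbits.

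Let $N$ be the normal subgroup generated by all the $G'_v$. Then $N_v=G'_v$, and $\overline{\mathcal T}=N\backslash\mathcal T$ is a tree. The group $G/N$ acts on it cocompactly with finite stabilisers, so it is virtually free [Se]. As $H$ and $K$ are finitely generated, $HNK$ is closed. It suffices to show that $g\notin HNK$.

The map $(N\cap H)\backslash A\to\overline{\mathcal T}$ is locally injective, hence injective. Since $N_v\subset H$ for $v\in A$, it follows that
$$n\in N,\quad A\cap nA\neq\emptyset\quad\Longrightarrow\quad n\in H. \tag{2}$$
In particular $A$ is a component of the preimage of its image $\overline A$. The same statements hold for $(K,D)$ and its conjugates.

Suppose $g=hnk$ with $h\in H$, $n\in N$, $k\in K$. Then $\overline A$ meets $\overline{gD}$. If $A$ and $gD$ were disjoint, the geodesic between them would project to a reduced path with first edge outside $\overline A$ and last edge outside $\overline{gD}$. This is impossible in a tree. So $A$ meets $gD$, and hence $nD$.

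Choose vertices $x\in A\cap D$ and $y\in A\cap nD$. The geodesic from $\bar x$ to $\bar y$ lies in $\overline A\cap\overline D$, so a lift starting at $x$ stays in $A\cap D$. Its endpoint is $n'y$ for some $n'\in N$. Since $y,n'y\in A$, (2) gives $n'\in H$. Since $n^{-1}y,n'y\in D$, it gives $n'n\in K$. Thus $n\in HK$ and $g\in HK$, a contradiction. ∎

For the two surfaces in Theorem C(2), pass to a finite cover in which Lemma 5 holds and both are *straight*. This means that distinct edges of the surface's subtree at a vertical vertex lie in different $G$-orbits. Lemma 6 allows this.

**Lemma 8.** *Let $(H,A)$ be such a surface pair. Let $(K,D)$ be such a surface pair or a full pair, with $A\cap D\ne\emptyset$. If $g\notin HK$, there is a full pair $(H^*,A^*)$ with $H\subset H^*$, $A\subset A^*$ and $g\notin H^*K$.*

*Proof.* Collapse each cluster of the first surface to a vertex, keeping the names $\mathcal T,A,D$. Each edge of $A$ now joins a cluster to a vertical vertex.

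*Enlarging $H$.* Choose descending finite-index normal subgroups $G^m$ of $G$ such that every finite-index subgroup contains one of them. For an edge $e$ at a cluster $X\in A$, write $\theta_X(G_e)=k_e\mathbb Z$ with $k_e>0$. Choose $n=n(m)>0$ divisible by each of the finitely many numbers $k_e\,m!\,[G:G^m]$. Put
$$H^m_X=\theta_X^{-1}(n\mathbb Z),\qquad H^m_e=H^m_X\cap G_e.$$

At a vertical vertex $v$, let $e_i$ be the (at most two) edges of $A$, with $G_{e_i}=\langle c_i,f_v\rangle$. Then $H^m_{e_i}=\langle c_i^{n_i},f_v\rangle$, where $n_i=n/k_{e_i}$, and $c_i^{n_i}\in G^m$. The base has at least three boundary circles. So straightness and (F3) give a homomorphism $\lambda\colon G_v\to\bigoplus_i\mathbb Z/n_i$ that kills $f_v$ and sends $c_i$ to the $i$th generator. Making the choices $H$-equivariantly, put
$$H^m_v=H_v\,(G^m_v\cap\ker\lambda).$$

At every vertex $x$ of $A$ we have:

* **(a)** $H^m_x\cap G_e=H^m_e$ for each edge $e$ of $A$ at $x$.
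* **(b)** Edges of $A$ at $x$ in the same $H^m_x$-orbit are in the same $H_x$-orbit.

Property (a) holds by construction. Property (b) follows from straightness at a vertical vertex, and from $H^m_X\subset H_XG_e$ at a cluster.

In the graph of groups of $H$ acting on $A$, enlarge each $H_x$ to $H^m_x$. Properties (a) and (b) say that the new Bass–Serre tree maps locally injectively to $\mathcal T$. So it embeds as a subtree $A^m\supset A$, and the new fundamental group embeds as a subgroup $H^m\supset H$ of $G$. Its stabilisers are the $H^m_x$, and $H\backslash A=H^m\backslash A^m$. Undoing the collapse gives a full pair. We show that $g\notin H^mK$ for large $m$.

*Case 1: $A\cap gD=\emptyset$.* The first edge of the geodesic from $A$ to $gD$ starts at a vertical vertex. By Lemma 6 it is not in $A^m$ for large $m$. Then $A^m\cap gD=\emptyset$, whereas $g\in H^mK$ would force $A^m\cap gD\neq\emptyset$.

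*Case 2: $A\cap gD\ne\emptyset$.* Consider the graph
$$Z=H\Big\backslash\bigsqcup_{aK\in G/K}(A\cap aD).$$
Its components correspond to the double cosets $HaK$ with $A\cap aD\ne\emptyset$. Define $Z^m$ in the same way from $(H^m,A^m)$.

Give the vertex or edge represented by $(x,aK)$ the *type* $(Hx,Ka^{-1}x)$. There are finitely many types, and they are the same for $Z$ and $Z^m$. Put $K'=(aKa^{-1})_x$. The cells of this type are the $(x,baK)$ with $b\in G_x$, and on them the natural map $Z\to Z^m$ is the surjection
$$H_x\backslash G_x/K'\longrightarrow H^m_x\backslash G_x/K'.$$

Call a vertical vertex of $Z$ or $Z^m$ a *junction* if it has valence at least two. We claim:

1. Any finite subgraph of $Z$ embeds in $Z^m$ for large $m$.
2. For any vertical vertex $z$ of $Z$ and large $m$, every edge at the image of $z$ comes from an edge at $z$.
3. $Z$ has finitely many junctions, and for large $m$ every junction of $Z^m$ is the image of one of them.

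For a cluster or an edge $x$ we have $G_x/H_x\cong\mathbb Z$, and the index of $H^m_x$ in $G_x$ is divisible by $m!$. For a vertical vertex $v$, the set $H_vbK'$ is the preimage of a closed double coset in the free group $\Phi_v$, and $H_v^m\subset H_vG_v^m$. Together with Lemma 6, this proves claim 1.

We check claims 2 and 3 for one vertical type $(v,aK)$ at a time. Suppose first that $(K,D)$ is full, or is horizontal at $a^{-1}v$. Then $Z$ has finitely many vertices of this type, each of valence at most two. By claim 1, for large $m$ the map $Z\to Z^m$ is bijective on these vertices and on their edges.

Otherwise both surfaces are vertical there. We may assume that this type has edges, so that $H_v=K'=\langle f_v\rangle$. The vertices of this type form the group $\Phi_v=G_v/\langle f_v\rangle$ in $Z$, and its quotient $G_v/H^m_v$ in $Z^m$.

The vertex $b\in\Phi_v$ has an edge over $e_i$ exactly when $b^{-1}e_i\in aD$. By straightness of the second surface, the set $C_i$ of such $b$ is empty or is a coset $\langle c_i\rangle b_i$. (Put $C_i=\emptyset$ if there is no edge $e_i$.) By (a), the corresponding edges of $Z^m$ are one at each point of the image $C_i^m$ of $C_i$. Claim 2 follows because $C_i$ is closed.

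The junctions of this type are the elements of $C_1\cap C_2$ in $Z$, and of $C_1^m\cap C_2^m$ in $Z^m$. Each of these sets has at most one element, because $\langle c_1\rangle$ and $\langle c_2\rangle$ meet trivially in $\Phi_v$ and, thanks to $\lambda$, in $G_v/H_v^m$. If the first set is empty, then so is the second for large $m$, because $\langle c_1\rangle\langle c_2\rangle$ is closed. This proves claim 3.

Now choose vertices $z,z'$ in the distinct components of $Z$ corresponding to $HK$ and $HgK$. Let $W$ be the finite subgraph consisting of $z$, $z'$, the junctions, and the closed edges at the vertical vertices among these. For large $m$, it embeds in $Z^m$.

Suppose an embedded path in $Z^m$ joins the images of $z$ and $z'$. Each of its edges has a vertical endpoint, which is a junction or an end of the path. By claims 2 and 3, for large $m$ the path lies in the image of $W$. Then $z$ and $z'$ are joined in $W$, a contradiction. Hence $H^mK\ne H^mgK$. ∎

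*Proof of Theorem C.* For (2), let $(H,A)$ and $(K,D)$ be the two surface pairs, and let $g\notin HK$. Lemma 8 gives a full pair $(H^*,A^*)$ with $g^{-1}\notin KH^*$. Applying it again, with the roles exchanged, gives a full pair $(K^*,D^*)$ with $g^{-1}\notin K^*H^*$. By Lemma 7, $H^*K^*$ is a closed set that contains $HK$ and not $g$.

For (1), recall the standard fact that $S$ is isotopic to a normal surface unless it is simply connected or a boundary-parallel annulus. If $S$ is normal, apply (2) with $\widetilde S'=\widetilde S$. Otherwise $\pi_1S$ is a cyclic subgroup of some $G_v=\Phi_v\times\mathbb Z$, and so is an intersection of finite-index subgroups $L$ of $G_v$. Each $(L,\{v\})$ is a full pair, so $L=LL$ is closed in $G$ by Lemma 7. ∎

## References

[Ha] M. Hall, Jr., *Coset representations in free groups*, Trans. Amer. Math. Soc. 67 (1949), 421–432.

[He] J. Hempel, *Residual finiteness for 3-manifolds*, in Combinatorial Group Theory and Topology, Ann. of Math. Stud. 111 (1987), 379–396.

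[HP] M. F. Hagen and P. Przytycki, *Cocompactly cubulated graph manifolds*, Israel J. Math. 207 (2015), 377–394.

[HW] F. Haglund and D. T. Wise, *Coxeter groups are virtually special*, Adv. Math. 224 (2010), 1890–1903.

[Liu] Y. Liu, *Virtual cubulation of nonpositively curved graph manifolds*, J. Topol. 6 (2013), 793–822.

[LS] R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[LW] J. Luecke and Y.-Q. Wu, *Relative Euler number and finite covers of graph manifolds*, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 80–103.

[Mi] A. Minasyan, *Property (LR) and an embedding theorem for virtually free groups*, arXiv:2603.17596.

[MM] J. Merladet Urigüen and A. Minasyan, *Virtual retractions in free constructions*, arXiv:2505.18054.

[PW] P. Przytycki and D. T. Wise, *Graph manifolds with boundary are virtually special*, J. Topol. 7 (2014), 419–435; arXiv:1110.3513.

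[RZ] L. Ribes and P. A. Zalesskii, *On the profinite topology on a free group*, Bull. London Math. Soc. 25 (1993), 37–43.

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[St] J. R. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983), 551–565.

[Sun] H. Sun, *Two aspects of graph 3-manifold groups*, arXiv:2607.04326.

[Ts] D. Tsipa, *On the linearity of fundamental groups of certain graphs of groups*, arXiv:2506.09213.

[Wi] D. T. Wise, *Linearity of graph-manifold groups*, arXiv:2610.13801.

[WuY] X. Wu and S. Ye, *3-manifold groups are linear*, arXiv:2610.17608.

[WY] S. Wang and F. Yu, *Graph manifolds with non-empty boundary are covered by surface bundles*, Math. Proc. Cambridge Philos. Soc. 122 (1997), 447–455.
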